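\documentclass[12pt, final]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[ON LOCAL AUTOMORPHISMS OF GROUP ALGEBRAS]
{ON LOCAL AND APPROXIMATELY LOCAL AUTOMORPHISMS OF GROUP ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every local isometric automorphism of $L^1(G)$, with $G$
a second countable locally compact group, and of $L^p(G)$, with $G$ a
compact metric group and $p\neq 2$, is an isometric automorphism.
Without any countability assumption we show that even the approximately
local isometric automorphisms of these algebras are multiplicative, and
we characterize the groups for which they are automorphisms.
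\end{abstract}
\maketitle

The study of local maps of Banach algebras goes back to Kadison
\cite{Kad}, Larson \cite{Lar}, and Larson and Sourour \cite{LaSo}. It
asks whether a linear map which coincides at every point with a
derivation, or with an automorphism, depending on that point, is itself
a map of the same kind. For results on operator algebras see, for
example, \cite{BaMo, BrSe}, and for function spaces see
\cite{Cab, CaMo}. Convolution algebras were considered by Moln\'ar and
Zalar \cite{MoZa}. They proved that for a first countable compact group
$G$ and $p\neq 2$, the local isometric automorphisms of $L^p(G)$ are
automorphisms provided that $G$ is commutative, or finite, or has an
irreducible representation of dimension at least three. They left the
remaining groups open, and they suspected that first countability cannot
be omitted. For $p=2$ they showed that the conclusion holds precisely
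when $G$ is first countable and has no two-dimensional irreducible
representation. More recently, Alaminos, Extremera, Godoy and Villena
\cite{AEGV} treated \emph{surjective} maps of $L^1(G)$ by means of
Jordan isomorphisms. They proved that a surjective local isometric
automorphism is an automorphism if $G$ is unimodular, and that a
surjective approximately local one is an automorphism if $G$ is discrete
or maximally almost periodic. Together with \cite{MoZa}, this disposes
of the remaining compact metric groups when $p=1$.

In this note we remove all these restrictions on the group, we do not
assume surjectivity, and we determine when surjectivity is automatic.
A linear map $\psi$ on a Banach algebra is a \emph{local isometric
automorphism} if for every $f$ there is an isometric automorphism $\phi$
with $\psi(f)=\phi(f)$. It is an \emph{approximately local isometric
automorphism} if for every $f$ there are isometric automorphisms
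$\phi_n$ with $\phi_n(f)\to\psi(f)$ in norm.

Let $G$ be a locally compact group and $G_\infty=G\cup\{\infty\}$ its
one-point compactification ($\infty$ is isolated if $G$ is compact).
Denote by $\mathscr C(G)$ the space of all continuous maps of $G_\infty$
into itself with the topology of uniform convergence. The group
$\Aut(G)$ of bicontinuous automorphisms of $G$, extended so as to fix
$\infty$, is a subset of $\mathscr C(G)$. A set is called
\emph{$G_\delta$-closed} if every point outside it lies in a $G_\delta$
set disjoint from it. Our result is the following.

\begin{theorem}
Let $G$ be a locally compact group and $p=1$, or let $G$ be a compact
group and $1\leq p\leq\infty$. If $p\neq 2$, then the following hold.
\begin{itemize}
\item[(i)] Every approximately local isometric automorphism of $L^p(G)$
is an isometric algebra endomorphism. In particular, if it is
surjective, then it is an isometric automorphism.
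\item[(ii)] If $G$ is second countable, then every local isometric
automorphism of $L^p(G)$ is an isometric automorphism. For arbitrary
$G$, it coincides with an isometric automorphism on any given separable
subspace.
\item[(iii)] All local isometric automorphisms of $L^p(G)$ are
automorphisms if and only if $\Aut(G)$ is $G_\delta$-closed in
$\mathscr C(G)$.
\item[(iv)] For $p<\infty$, all approximately local isometric
automorphisms of $L^p(G)$ are automorphisms if and only if $\Aut(G)$ is
closed in $\mathscr C(G)$. For $p=\infty$, every approximately local
isometric automorphism is a local isometric automorphism.
\end{itemize}
If $p=2$, then we have:
\begin{itemize}
\item[(v)] All approximately local isometric automorphisms of $L^2(G)$
are automorphisms if and only if $G$ has no two-dimensional irreducible
representation and has only finitely many inequivalent irreducible
representations in each dimension.
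\end{itemize}
\end{theorem}

\begin{remark}
First countable compact groups are second countable, so (ii) shows that
the theorem of \cite{MoZa} for $p\neq 2$ has no exceptions. Together
with the result of \cite{MoZa} for $p=2$, our theorem gives a necessary
and sufficient condition, for both kinds of local maps, for every $p$
and every compact group. Examples on both sides of the conditions in
(iii) and (iv) are given at the end of the paper.
\end{remark}

Our approach is to find one function which controls an operator on a
whole separable subspace of $L^1(G)$. Evaluation at an injective
function was used in \cite{MoZa} for finite groups and in
\cite[Theorem 1]{CaMo} for sequence spaces; the next lemma is a
measure theoretic version of that idea which is stable under limits.
Let $m$ be a left Haar measure on $G$, normalized if $G$ is compact.
We call a linear isometry $T$ of $L^1(G)$ into itself \emph{flat} if
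there is a constant $c(T)>0$ such that $|T1_A|\in\{0,c(T)\}$ almost
everywhere, for every Borel set $A$ of finite measure.

\begin{lemma}\label{L:flat}
{\rm (a)} Let $T$ be a linear isometry of $L^1(G)$ into itself. Suppose
that for every $A$ of finite measure there are flat isometries $T_n$
with $T_n1_A\to T1_A$. Then $T$ is flat.

{\rm (b)} If $T$ and the members of a net $(T_i)$ are flat, and
$T_iF\to TF$ for some $F\neq 0$, then $c(T_i)\to c(T)$.

{\rm (c)} For every separable subspace $E$ of $L^1(G)$ there is a
function $F\in L^1(G)\cap L^\infty(G)$ with the following property. If
$T_n,T$ are flat and $T_nF\to TF$, then $T_nf\to Tf$ for all $f\in E$.
\end{lemma}

\begin{proof}
We have $fh=0$ if and only if
$\|f+h\|_1+\|f-h\|_1=2\|f\|_1+2\|h\|_1$. Hence linear isometries send
disjointly supported functions to disjointly supported functions
(cf.\ \cite{Lam}).

(a) Let $0<m(A)<\infty$. Passing to a subsequence, we may assume that
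$T_n1_A\to T1_A$ almost everywhere and $c(T_n)\to c_A\in[0,\infty]$.
Then $|T1_A|\in\{0,c_A\}$ almost everywhere, and $0<c_A<\infty$ because
$T1_A$ is a nonzero integrable function. If $A\subset B$ and
$m(B)<\infty$, then the two terms in $T1_B=T1_A+T1_{B\setminus A}$ are
disjointly supported, so $c_A=c_B$. As any two sets are contained in
their union, $c_A$ does not depend on $A$.

(b) Let $k$ be a bounded continuous function on $[0,\infty)$. The map
$(t,w)\mapsto k(t|w|)w$ from $(0,\infty)\times L^1(G)$ into $L^1(G)$ is
continuous, as one sees by passing to almost everywhere convergent
subsequences and using dominated convergence. For every flat $T$ we have
\begin{equation}\label{E:calc}
T\bigl(k(|f|)f\bigr)=k\bigl(|Tf|/c(T)\bigr)\,Tf\qquad (f\in L^1(G)).
\end{equation}
Indeed, let $f=\sum_j a_j1_{A_j}$ be simple, with the $A_j$ disjoint.
The functions $T1_{A_j}$ are disjointly supported, and $|Tf|=c(T)|a_j|$
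wherever $T1_{A_j}\neq 0$. This gives \eqref{E:calc} for such $f$, and
the general case follows by continuity.

The function $J(t)=\int t|F|^2/(1+t|F|)\,dm$ is strictly increasing on
$(0,\infty)$. Put $f=F$ and $k(s)=c(T)s/(1+c(T)s)$ in \eqref{E:calc} and
take norms. We obtain
\[
J(c(T))=\int\frac{|TF|^2}{1+|TF|}\,dm ,
\]
and the same holds for each $T_i$. The right-hand side depends
continuously on $TF$. Hence $J(c(T_i))\to J(c(T))$, and so
$c(T_i)\to c(T)$.

(c) Choose sets $A_1,A_2,\ldots$ of finite positive measure such that
$E$ lies in the closed linear span of the $1_{A_j}$. Choose
$\varepsilon_j>0$ with $\varepsilon_{j+1}\leq\varepsilon_j/3$ and
$\sum_j\varepsilon_jm(A_j)<\infty$, and set
\[
F=\sum_{j=1}^\infty\varepsilon_j1_{A_j}.
\]
The map $\omega\mapsto s=\sum_j\varepsilon_j\omega_j$ is a homeomorphism
of $\{0,1\}^{\mathbb N}$ onto a compact set $D\subset[0,\infty)$. Define
$k_j$ on $D$ by $k_j(s)=1/s$ if $\omega_j=1$, and $k_j(s)=0$ if
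$\omega_j=0$. This function is continuous, so it extends to a bounded
continuous function on $[0,\infty)$. Clearly $k_j(F)F=1_{A_j}$. If
$T_nF\to TF$, then by \eqref{E:calc} and (b),
\[
T_n1_{A_j}=k_j\bigl(|T_nF|/c(T_n)\bigr)T_nF\longrightarrow
k_j\bigl(|TF|/c(T)\bigr)TF=T1_{A_j}
\]
for every $j$. Since the $T_n$ are isometries, the assertion follows.
\end{proof}

We next recall the form of the isometric automorphisms. For
$\varphi\in\Aut(G)$ let $c_\varphi>0$ be the constant for which
$T_\varphi f=c_\varphi\, f\circ\varphi$ defines an isometry of $L^1(G)$.
If $G$ is compact, then $c_\varphi=1$. By theorems of Wendel
\cite[Theorem 5]{Wen} and Strichartz \cite[Theorems 2, 3]{Str2}, for $G$
and $p\neq 2$ as in the Theorem, the isometric automorphisms of $L^p(G)$
are exactly the maps
\begin{equation}\label{E:auto}
\phi(f)=\tau\cdot T_\varphi f,
\end{equation}
where $\varphi\in\Aut(G)$ and $\tau:G\to\mathbb T$ is a continuous
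character. On $L^1(G)$ such a map is flat, with $c(\phi)=c_\varphi$.

Functions on $G$ will be given the value $0$ at $\infty$. A net $(g_i)$
converges to $g$ in $\mathscr C(G)$ if and only if
$u\circ g_i\to u\circ g$ uniformly for every $u\in C(G_\infty)$, or
equivalently for every $u$ in the space $C_c(G)$ of compactly supported
continuous functions.

\begin{lemma}\label{L:limit}
Let $(\varphi_i)$ be a net in $\Aut(G)$ converging to
$g\in\mathscr C(G)$. Then $H=g^{-1}(G)$ is an open subgroup of $G$, and
$g$ is a proper homomorphism of $H$ onto $G$. The numbers
$c_{\varphi_i}$ converge to some $c_g\in(0,\infty)$, the formula
$T_gf=c_g\,f\circ g$ defines an isometry of $L^1(G)$, and
$T_{\varphi_i}\to T_g$ strongly. If $g\notin\Aut(G)$, then the range of
$T_g$ does not contain $C_c(G)$.
\end{lemma}

\begin{proof}
Clearly $g(\infty)=\infty$ and $g(1)=1$, so $H$ is a nonempty open
subset of $G$, and preimages of compact subsets of $G$ are compact
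subsets of $H$. Since $\|u\circ g\|_\infty=\|u\|_\infty$ for all
$u\in C(G_\infty)$, the map $g$ is surjective. For $x,y\in H$ we have
$\varphi_i(xy^{-1})\to g(x)g(y)^{-1}\in G$. Thus $H$ is a subgroup and
$g$ is a homomorphism on it.

Let $u\in C_c(G)$, and pick $v\in C_c(G)$ equal to $1$ on $\supp u$.
Eventually $\|v\circ\varphi_i-v\circ g\|_\infty<1$, and then
$u\circ\varphi_i$ vanishes off the compact set $g^{-1}(\supp v)$. Hence
$u\circ\varphi_i\to u\circ g$ in $L^1(G)$. If $u\geq 0$ and $u\neq0$,
then $\int u\circ g\,dm>0$, and therefore
\[
c_{\varphi_i}=\frac{\int u\,dm}{\int u\circ\varphi_i\,dm}
\longrightarrow\frac{\int u\,dm}{\int u\circ g\,dm}=:c_g .
\]
In particular, the last quotient does not depend on $u$, which means
that $g$ carries $m|_H$ to $m/c_g$. So $T_g$ is a well-defined isometry,
and the strong convergence follows from the density of $C_c(G)$.

Let $g\notin\Aut(G)$. If $H\neq G$, then all functions in the range of
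$T_g$ vanish on the open set $G\setminus H$. If $H=G$, then $g$ is not
injective, since a continuous bijection of $G_\infty$ is a
homeomorphism. In that case all functions in the range are invariant
under translation by some element $z\neq1$ of the kernel of $g$. In both
cases the range misses some element of $C_c(G)$.
\end{proof}

For $p=2$ and $p=\infty$ we need the standard Fourier analysis of a
compact group $K$ (see \cite[Sections 27, 28]{HeRo}). Let $\mathsf X$ be
its dual object, which is countable if $K$ is metrizable. For
$\sigma\in\mathsf X$, of dimension $d_\sigma$, the map
$f\mapsto\hat f(\sigma)=\int f(x)\sigma(x)\,dx$ is a *-homomorphism. It
identifies a minimal ideal $\mathfrak I_\sigma$ with
$M_{d_\sigma}(\mathbb C)$ and vanishes on the other minimal ideals. The
linear span of these ideals is dense in $L^1(K)$, and $L^2(K)$ is their
orthogonal sum. We also use Lyapunov's convexity theorem in the following
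form \cite{Lin}: if $w_1,\ldots,w_n$ are integrable functions on a
nonatomic probability space and $0\leq\theta\leq1$ is measurable, then
there is a measurable set $A$ with $\int_Aw_j=\int\theta w_j$ for all
$j$.

\begin{lemma}\label{L:gen}
If $K$ is a compact metrizable group, then $L^1(K)$ is generated, as a
Banach *-algebra, by the characteristic functions of finitely many Borel
sets.
\end{lemma}

\begin{proof}
We may assume that $K$ is infinite, so that its Haar measure is
nonatomic. Let $\mathcal B$ be the set of all $f\in L^1(K)$ with values
in $\{0,1,i,1+i\}$. It is a complete metric space. Let
$\Lambda f\in\mathbb R^n$ be the list of the real and imaginary parts of
the entries of $\hat f(\sigma)$, where $\sigma$ runs through a finite
subset of $\mathsf X$, and let $P$ be a nonzero real polynomial on
$\mathbb R^n$. We claim that the open set
$\{f\in\mathcal B:P(\Lambda f)\neq0\}$ is dense in $\mathcal B$.

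By Lyapunov's theorem, applied to real and imaginary parts,
$\Lambda(\mathcal B)$ contains $\Lambda f$ for every measurable $f$ with
values in the square $[0,1]+i[0,1]$. Since $\Lambda$ maps a finite
dimensional space of continuous functions onto $\mathbb R^n$, it follows
that $\Lambda(\mathcal B)$ contains a neighbourhood of the image of the
constant $(1+i)/2$. Hence $P(\Lambda f_1)\neq0$ for some
$f_1\in\mathcal B$. Let $f_0\in\mathcal B$ and $0<t<1$. By Lyapunov's
theorem again, there is a set $A_t$ of measure $t$ such that
$f_t=f_0+1_{A_t}(f_1-f_0)\in\mathcal B$ satisfies
$\Lambda f_t=(1-t)\Lambda f_0+t\Lambda f_1$. Then $P(\Lambda f_t)$ is a
nonzero polynomial in $t$, while $\|f_t-f_0\|_1\leq\sqrt2\,t$. This
proves the claim. By Baire's theorem, any countably many conditions of
the form $P(\Lambda f)\neq0$ can be satisfied simultaneously in
$\mathcal B$.

We apply this to the determinants, and to the discriminants of the
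characteristic polynomials, of the matrices
$\bigoplus_{\sigma\in S}\hat f(\sigma)^*\hat f(\sigma)$, with
$S\subset\mathsf X$ finite. We obtain $f\in\mathcal B$ such that, for
$a=f^**f$, the eigenvalues of all the matrices $\hat a(\sigma)$, counted
with multiplicity, are positive and pairwise different. They tend to
zero, so we can list them as $\lambda_1>\lambda_2>\cdots$. Then
$a=\sum_n\lambda_ne_n$ in $L^2(K)$, where the $e_n$ are the corresponding
mutually orthogonal rank-one projections in the minimal ideals. The
convolution powers of $a/\lambda_1$ converge to $e_1$ in $L^2(K)$, hence
in $L^1(K)$. Repeating the argument with $a-\lambda_1e_1$, and so on, we
see that every $e_n$ lies in the closed *-algebra generated by $f$.

Next we apply the claim to the polynomials $\|e_n*h*e_l\|_2^2$ in the
Fourier coefficients of $h$. We obtain $h\in\mathcal B$ such that
$e_n*h*e_l\neq0$ whenever $e_n$ and $e_l$ belong to the same minimal
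ideal. These products are nonzero multiples of matrix units, so they
span all minimal ideals. Thus $f$ and $h$ generate $L^1(K)$, and their
real and imaginary parts are the required characteristic functions.
\end{proof}

\begin{proof}[Proof of Theorem]
Suppose first that $p\neq2$. In all our cases $L^p(G)$ is a subalgebra
of $L^1(G)$ which contains $L^1(G)\cap L^\infty(G)$, and
$\|\cdot\|_1\leq\|\cdot\|_p$. Let $\psi$ be an approximately local
isometric automorphism of $L^p(G)$. The maps \eqref{E:auto} preserve
both norms, hence so does $\psi$. Therefore $\psi$ extends to a linear
isometry of $L^1(G)$ into itself, again denoted by $\psi$. It is flat by
Lemma~\ref{L:flat}(a).

Let $E$ be a separable subspace of $L^1(G)$ and let $F\in L^p(G)$ be the
function given by Lemma~\ref{L:flat}(c). There are maps $\phi_n$ of the
form \eqref{E:auto} with $\phi_n(F)\to\psi(F)$, and consequently
\begin{equation}\label{E:conv}
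\|\phi_n(f)-\psi(f)\|_1\to0\qquad(f\in E).
\end{equation}
Taking for $E$ the span of $f$, $h$ and $f*h$, we get
$\psi(f*h)=\psi(f)*\psi(h)$. This proves (i). If $\psi$ is local, then
the sequence $(\phi_n)$ can be chosen constant, so $\psi$ coincides on
$E$ with a map \eqref{E:auto}. Separable subspaces of $L^p(G)$ are
separable in $L^1(G)$, and if $G$ is second countable, then we can take
$E=L^1(G)$. This proves (ii).

We now determine the form of an approximately local $\psi$. It could be
extracted from Greenleaf's description of norm decreasing homomorphisms
\cite{Gre}, but we need its relation to $\mathscr C(G)$ and argue
directly. By \eqref{E:conv}, $\psi$ is the strong limit on $L^1(G)$ of a
net $\phi_i=\tau_iT_{\varphi_i}$. By Lemma~\ref{L:flat}(b), the numbers
$c_i=c_{\varphi_i}$ converge to $c(\psi)>0$, and we may assume that they
are bounded. For $a\in C_c(G)$ the net $\phi_i(a)$ is then uniformly
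bounded and converges in $L^1(G)$, so it converges in $L^2(G)$. Let
$a,b\in C_c(G)$ be nonnegative, and put $u(x)=\int a(xy)b(y)\,dm(y)$.
Then
\[
\int\phi_i(a)(xy)\,\overline{\phi_i(b)(y)}\,dm(y)
=c_i\,\tau_i(x)\,u(\varphi_i(x))\qquad(x\in G).
\]
By the Cauchy--Schwarz inequality and the left invariance of $m$, the
left-hand side converges uniformly in $x$. Hence
$\tau_i\cdot u\circ\varphi_i$ converges uniformly, and so does its
modulus $u\circ\varphi_i$. The functions $u$ of this kind span a dense
subspace of $C_0(G)$, as we see by letting $b$ run through an
approximate identity. Therefore both nets converge uniformly for every
$u\in C_0(G)$.

The map $u\mapsto\lim_iu\circ\varphi_i$ is thus a unital *-endomorphism
of $C(G_\infty)$, so it is the composition with some
$g\in\mathscr C(G)$. This means that $\varphi_i\to g$, and
Lemma~\ref{L:limit} applies. Given $x\in H=g^{-1}(G)$, choose $u$ with
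$u(g(x))\neq0$. The convergence of the two nets shows that $\tau_i$
converges uniformly near $x$. So $\tau=\lim_i\tau_i$ is a continuous
character of $H$; we put $\tau=0$ off $H$. For $u\in C_c(G)$ the net
$\phi_i(u)$ converges uniformly to $\tau\cdot T_gu$ and in $L^1(G)$ to
$\psi(u)$. By density we conclude that
\begin{equation}\label{E:form}
\psi(f)=c_g\,\tau\cdot f\circ g\quad(f\in L^1(G)),
\qquad\text{where } g\in\overline{\Aut(G)}.
\end{equation}
If $g\in\Aut(G)$, then $\psi$ is of the form \eqref{E:auto}, so it is an
isometric automorphism.

This proves the sufficiency in the first part of (iv). Conversely, let
$g\in\overline{\Aut(G)}\setminus\Aut(G)$ and $\varphi_i\to g$. By
Lemma~\ref{L:limit}, $T_{\varphi_i}\to T_g$ strongly on $L^1(G)$. If $G$
is compact, then $H=G$, $c_g=1$, and $T_g$ is an isometry of each
$L^p(G)$. For $p<\infty$ the convergence is then strong on $L^p(G)$ too,
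because it is uniform on continuous functions and these are dense. Thus
$T_g$ is an approximately local isometric automorphism of $L^p(G)$,
and by Lemma~\ref{L:limit} it is not surjective.

We turn to (iii). For $g\in\mathscr C(G)$ and a sequence $(u_n)$ in
$C_c(G)$, the set
$\{g'\in\mathscr C(G):u_n\circ g'=u_n\circ g\text{ for all }n\}$ is a
$G_\delta$, and every $G_\delta$ containing $g$ contains a set of this
form. Hence $\Aut(G)$ is $G_\delta$-closed if and only if it contains
every $g\in\mathscr C(G)$ with the following property:
\begin{itemize}
\item[$(*)$] for every sequence $(u_n)$ in $C_c(G)$ there is
$\varphi\in\Aut(G)$ such that $u_n\circ g=u_n\circ\varphi$ for all $n$.
\end{itemize}
Let $\psi$ be local, and write it in the form \eqref{E:form}. We check
that $g$ satisfies $(*)$. It is enough to consider nonzero functions
$u_n\geq0$. By (ii), $\psi$ coincides with one map \eqref{E:auto} at all
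the $u_n$. Taking moduli, we get
$c_g\,u_n\circ g=c_\varphi\,u_n\circ\varphi$ almost everywhere, hence
everywhere. Comparing suprema gives $c_g=c_\varphi$, and $(*)$ follows.
So, if $\Aut(G)$ is $G_\delta$-closed, then $\psi$ is an isometric
automorphism.

Conversely, let $g\notin\Aut(G)$ satisfy $(*)$. Then
$g\in\overline{\Aut(G)}$, so $T_g$ is defined. Given $f\in L^p(G)$, pick
nonzero $u_n\in C_c(G)$ with $\|u_n-f\|_1\to0$, and take $\varphi$ as in
$(*)$. Since $T_g$ and $T_\varphi$ are both isometric on $L^1(G)$, we
have $c_g=c_\varphi$. Thus $T_gu_n=T_\varphi u_n$ for all $n$, and so
$T_gf=T_\varphi f$. Therefore $T_g$ is a local isometric automorphism of
$L^p(G)$, and it is not surjective by Lemma~\ref{L:limit}. This proves
(iii).

Now let $G$ be compact, $p=\infty$, and let $\psi$ be approximately
local. By \eqref{E:form}, $\psi(f)=\tau\cdot f\circ g$ with a continuous
character $\tau$ and a continuous surjective endomorphism $g$ of $G$.
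Fix $f\in L^\infty(G)$. Its Fourier transform has countable support. Let
$N$ be the intersection of the kernels of the representations in this
support. Then $K=G/N$ is metrizable, and $f=f_0\circ\pi$, where
$f_0\in L^1(K)$ and $\pi:G\to K$ is the quotient map. Let
$A_1,\ldots,A_r\subset K$ be the sets given by Lemma~\ref{L:gen}, and put
\[
F=1+\sum_{j=1}^r2^j\,1_{A_j}\circ\pi .
\]
There are a continuous character $\tau'$ and $\varphi\in\Aut(G)$ with
\[
\|\tau\cdot F\circ g-\tau'\cdot F\circ\varphi\|_\infty<1 .
\]
The values of $F$ are positive integers, so by taking moduli we obtain
$F\circ g=F\circ\varphi$ almost everywhere. It follows that
$\|\tau\overline{\tau'}-1\|_\infty<1$. No nontrivial subgroup of
$\mathbb T$ lies within distance $1$ of the identity, so $\tau=\tau'$.
Comparing binary digits, we see that the isometric *-homomorphisms
$w\mapsto w\circ\pi\circ g$ and $w\mapsto w\circ\pi\circ\varphi$ of
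$L^1(K)$ into $L^1(G)$ agree at each $1_{A_j}$. Hence they are equal,
and $\psi(f)=\tau'\cdot f\circ\varphi$. Thus $\psi$ is local, which
completes the proof of (iv).

It remains to prove (v). The isometric automorphisms of $L^2(G)$ are the
maps which permute the ideals $\mathfrak I_\sigma$, preserving their
dimension, and act between them by unitary similarities (see
\cite{MoZa}). Suppose that the two conditions in (v) hold, and let
$\psi$ be approximately local. The orbit of any
$X\in\mathfrak I_\sigma$ under the isometric automorphisms is a finite
union of unitary orbits. It is therefore closed, and so it contains
$\psi(X)$. Consequently, the subspace $\psi(\mathfrak I_\sigma)$ lies in
the union of the minimal ideals of its own dimension, and hence it is
one of them, say $\mathfrak I_{\alpha(\sigma)}$. The map $\alpha$ is
injective and preserves dimension, so it is bijective.

The induced linear map on $M_d(\mathbb C)$, $d=d_\sigma$, sends every
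matrix to a unitarily similar one. In particular, it preserves
projections, and hence their orthogonality. By the spectral theorem it
is a Jordan *-automorphism, so it has the form $X\mapsto UXU^*$ or
$X\mapsto UX^TU^*$ with $U$ unitary. For $d=1$ these agree. For $d\geq3$
the second form is excluded as in \cite{MoZa}: the weighted shift $W$
with weights $1,\ldots,d-1$ is not unitarily similar to $W^T$, since the
norm of $X^*$ on $\ker X$ is $d-1$ for one of these matrices and $1$ for
the other. As $\psi$ is continuous, it is an isometric automorphism.

Conversely, if some $d_\sigma$ equals $2$, then transposition on
$\mathfrak I_\sigma$, with the identity on the other ideals, is a local
isometric automorphism which is not an automorphism \cite{MoZa}. If
$\sigma_1,\sigma_2,\ldots$ are different and have equal dimension,
consider the isometry which shifts each $\mathfrak I_{\sigma_n}$ onto
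$\mathfrak I_{\sigma_{n+1}}$ and fixes the other ideals. It is not
surjective, and it is the strong limit of the automorphisms which
permute $\mathfrak I_{\sigma_1},\ldots,\mathfrak I_{\sigma_n}$
cyclically.
\end{proof}

\begin{remark}
We close with some examples and comments. Throughout, $p\neq2$.

First, the countability assumption in (ii) cannot be omitted, as was
suspected in \cite{MoZa}. We adapt the example given there for $p=2$.
Let $G=K^I$, where $K$ is a nontrivial compact group and $I$ is
uncountable. Let $\iota:I\to I$ be injective but not surjective, and put
$g(x)=x\circ\iota$. Countably many continuous functions on $G$ depend
only on a countable set of coordinates, and on that set $\iota$ agrees
with a permutation of $I$. So $g$ satisfies $(*)$, but it is not
injective. Hence $f\mapsto f\circ g$ is a nonsurjective local isometric
automorphism of $L^p(G)$. Similarly, on the discrete group
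$G=\bigoplus_I\mathbb Z_2$ the map $\iota$ induces a nonsurjective local
isometric automorphism of $\ell^1(G)$. Thus, for noncompact groups,
first countability is not enough.

If instead $I=\mathbb N$, then $\iota$ is a pointwise limit of
permutations, so $g\in\overline{\Aut(K^{\mathbb N})}$. Therefore the
first statement of (ii) fails for approximately local maps when
$p<\infty$, although by (iv) it holds for them when $p=\infty$.

Second, in contrast with the case $p=2$, metrizability is not necessary.
Let $\mathcal P$ be an uncountable family of sets of primes, none of
which contains another, and let $G$ be the nonmetrizable compact dual of
\[
\Gamma=\bigoplus_{P\in\mathcal P}\mathbb Z[\,1/q:q\in P\,].
\]
There are no nonzero homomorphisms between different summands, so the
automorphisms of $\Gamma$ are the maps which multiply each summand by
one of its units. If $\varphi_i\to g$, then for each $\gamma\in\Gamma$
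we have $\gamma\circ\varphi_i=\gamma\circ g$ eventually. So the dual of
$g$ is a map of the same kind. Hence $\Aut(G)$ is closed, and all
approximately local isometric automorphisms of $L^p(G)$ are
automorphisms.

In general, $\mathscr C(G)$ induces the usual group topology on
$\Aut(G)$ (cf.\ \cite{Are}). Since
$\|u\circ\varphi_i-u\circ\varphi_j\|_\infty
=\|u\circ\varphi_i\circ\varphi_j^{-1}-u\|_\infty$, the set $\Aut(G)$ is
closed exactly when this group is complete in its one-sided uniformity.
This is so whenever $\Aut(G)$ is locally compact. By \cite{Hoc}, it
covers all Lie groups with finitely generated group of components,
unimodular or not.

Third, the first statement of (ii) holds for the measure algebra $M(G)$
as well. By \cite{Str1}, the isometric automorphisms of $M(G)$ are the
natural extensions of the maps \eqref{E:auto}, so they preserve both
$L^1(G)$ and the singular measures. Let $G$ be second countable and let
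$\psi$ be a local isometric automorphism of $M(G)$. By (ii) we may
assume that $\psi$ is the identity on $L^1(G)$. Take $F$ from
Lemma~\ref{L:flat}(c) for $E=L^1(G)$. Given a singular measure $\mu$,
choose an isometric automorphism $\phi$ with $\psi(F+\mu)=\phi(F+\mu)$.
Comparing absolutely continuous parts gives $\phi(F)=F$. Hence $\phi$ is
the identity, and $\psi(\mu)=\mu$.

Finally, the word ``isometric'' cannot be dropped from (ii) for any
noncommutative compact group. Indeed, every square matrix is similar to
its transpose. So transposition on one ideal $\mathfrak I_\sigma$ with
$d_\sigma\geq2$, together with the identity on its annihilator, is a
local automorphism of $L^p(G)$ which is not multiplicative.
\end{remark}

\end{document}
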